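\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\x}{\mathbf x}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbf S}
\newcommand{\sR}{{}^*\!R}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

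\begin{document}

\title{Ennola duality and based rings deforming the character ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier and Rodriguez-Villegas attached to each tuple of unipotent characters a two-variable polynomial which specializes to tensor product multiplicities of both $\GL_n(\F_q)$ and $\GU_n(\F_q)$. They asked whether such polynomials are the structure constants of a based ring. We construct the polynomials for all irreducible characters, realize them as traces on bigraded modules, and answer the question. They are the structure constants of a family of based rings which contains the character rings of both groups. For $n\ge3$ the basis must be larger than the set of irreducible characters, and negative constants cannot be avoided. We then construct the deformed ring for every connected reductive group over $\F_q$ with $q>2$.
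\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be a prime power and put
$$G_n(q)=\GL_n(\F_q),\qquad G_n(-q)=\GU_n(\F_q).$$
Up to signs, the character table of $G_n(t)$ is given by the same formulas for $t=q$ and $t=-q$. This is Ennola duality \cite{LS,Ka}. The multiplicities $\langle\cX_1\otimes\cdots\otimes\cX_k,1\rangle$ behave differently. For three Steinberg characters and $n=4$ one finds $q^3+2q+1$ in the linear case and $q^3+1$ in the unitary case.

Letellier and Rodriguez-Villegas \cite{LRV} explained this by means of a second variable. To a $k$-tuple $\mu$ of partitions of $n$ they attach a polynomial $\T_\mu(u,t)$ with non-negative integer coefficients. Its values at $(1,q)$ and $(-1,-q)$ are, up to sign, the multiplicities for the corresponding unipotent characters of the two groups. Its extreme coefficients in $u$ are a generic multiplicity and a Kronecker coefficient. In the example it is $t^3+t+u(t+1)$. Their introduction raises the following problem.
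\begin{center}
\emph{Are these polynomials, together with the analogous deformations of all the other multiplicities, the structure constants of a based ring?}
\end{center}

We use the term in the sense of Cuntz \cite{Cu}, in the following special form. A \emph{based ring} is a commutative associative ring with a finite $\Z$-basis $(b_f)$, an involution $f\mapsto f^*$ inducing a ring automorphism, and an index $\one=\one^*$. We require that the coefficient of $b_{h^*}$ in $b_fb_g$ be symmetric in $f,g,h$, and that $b_\one$ act as multiplication by a non-zero integer $\kappa$. We do not require $\kappa=1$ or positivity. The first is excluded by $\T_{(n),(n),(n)}=u^{n-1}$, and we will prove that the second is excluded too.

\bigskip

Our first result extends the main theorem of \cite{LRV} to all irreducible characters. These are labelled by partition-valued functions on a group $\Gamma$ with an automorphism $F$. A given tuple $\f=(f_1,\dots,f_k)$ of labels is supported on a cyclic group $\Z/N$, on which $F$ is multiplication by a unit $a$. We construct $\T_\f\in\Z[u,t]$ such that, with explicit signs,
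$$
\langle\cX_{f_1}\otimes\cdots\otimes\cX_{f_k},1\rangle=
\begin{cases}
\pm\T_\f(1,q)&\text{for }\GL_n(\F_q),\quad q\equiv a \bmod N,\\
\pm\T_\f(-1,-q)&\text{for }\GU_n(\F_q),\quad q\equiv -a \bmod N
\end{cases}
$$
(Corollary \ref{ennola}). Its coefficients are traces of $F$ on a bigraded module, and they are non-negative when the characters are split. Its constant term in $u$ is a generic multiplicity, and in the split case its coefficient of $u^{n-1}$ is a Kronecker coefficient of a wreath product (Theorem \ref{module}).

Our second result answers the question (Theorem \ref{ring}). For all integers $u,t$ with $ut>0$ and $|t|\ge2$ there is a based ring $\cR_n(u,t)$ with multiplication
$$b_fb_g=\sum_h\T_{f,g,h^*}(u,t)\,b_h .$$
The rings $\cR_n(1,q)$ and $\cR_n(-1,-q)$ are the character rings of $\GL_n(\F_q)$ and $\GU_n(\F_q)$. The basis of $\cR_n(u,\pm q)$ contains $\Irr G_n(\pm q)$, and it grows with $|u|$. There is also a version of fixed rank in which $u$ is an indeterminate (Theorem \ref{flat}).

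Our third result shows that two natural strengthenings are false (Theorem \ref{sharp}). If the sum over $h$ is restricted to $\Irr G_n(\pm q)$, the product is not associative for any $n\ge3$. If $|u|\ge2$ and $n\ge2$, no rescaling of the basis makes all the constants non-negative.

Our fourth result removes the restriction to type $A$ (Theorem \ref{general}). Let $G$ be a connected reductive group over $\F_q$ with Weyl group $W$, and assume that $q>2$ or that $G$ has no component of type $E$. For every square $u=v^2$ prime to $|W|$ we construct a based ring whose basis contains $\Irr G^F$, and which is the character ring for $u=1$. Its structure constants on $\Irr G^F$ are polynomials in $v$, given by an explicit sum over Levi subgroups. For $\GL_n$ and $\GU_n$ they are the polynomials above. Outside these two families we construct the deformation in $u$ only, and we do not prove a rule for changing $q$ to $-q$.

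\bigskip

Generic multiplicities for $\GL_n(\F_q)$ were computed in \cite{HLRV1,Le1}. Letellier \cite{Le2} expressed the unipotent multiplicities in terms of generic ones, and Scognamiglio \cite{Sc} did the same for split semisimple characters. It is remarked in \cite{LRV} that $u$ can be inserted in Scognamiglio's cases, but this is not carried out there. For other reductive groups, see \cite{Na} on generic multiplicities and \cite{DL} on changing $q$ to $-q$ for unipotent characters. Character rings have been interpolated in the variable $q$ in \cite{LPR,Sch}, whereas the deformation studied here is non-trivial at fixed $q$. Section numbers of \cite{LRV} refer to the arXiv version.

\section{Preliminaries}

\subsection{Combinatorics}

We follow \cite{Ma} for symmetric functions, and the Hall pairing is bilinear. Let $\cP$ be the set of partitions. Write $\tilde H_\lambda(\x;t)=\sum_\nu\tilde K_{\nu\lambda}(t)s_\nu(\x)$ for the transformed Hall--Littlewood function. Let $a_\lambda(t)$ be the polynomial whose value at $q$ is the order of the centralizer of a unipotent element of type $\lambda$ in $\GL_{|\lambda|}(\F_q)$. For $k$ alphabets define $\Psi=\sum_{n\ge1}\Psi_n$, with $\Psi_n$ of degree $n$ in each alphabet, by
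\begin{equation}\label{omega}
\Omega(\x_1,\dots,\x_k;t):=\sum_{\lambda\in\cP}\frac{\prod_i\tilde H_\lambda(\x_i;t)}{a_\lambda(t)}
=\exp\sum_{m\ge1}\frac{\Psi(\x_1^m,\dots,\x_k^m;t^m)}{m(t^m-1)} .
\end{equation}
Thus $\Psi_1=p_1\otimes\cdots\otimes p_1$. We need three known facts.

\begin{itemize}
\item[(F1)] $\Psi_n$ is the graded Frobenius characteristic of a finite-dimensional graded module $\M_n$ over $\bS_n=(S_n)^k$. This module is the cohomology of a quiver variety, shifted and twisted by the sign. See \cite{HLRV2,Le2} and \cite[\S\S4.3, 6.2]{LRV}.
\item[(F2)] For $k=2$ we have $\Psi=\Psi_1$. This is the Cauchy identity \cite[III (4.4)]{Ma}.
\item[(F3)] The pairing $\langle\Psi_n,h_{\mu^1}\otimes\cdots\otimes h_{\mu^k}\rangle$ is the Kac polynomial of the star-shaped quiver and dimension vector describing flags of types $\mu^1,\dots,\mu^k$ in an $n$-dimensional space \cite{HLRV1}.
\end{itemize}

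Take $k=3$ and $\mu^1,\mu^2\in\{(n),(n-1,1)\}$ in (F3). The quiver is then Dynkin of type $A$ or $D$. By Gabriel's theorem the pairing vanishes for $n\ge3$, and $\Psi_2=e_2\otimes e_2\otimes e_2$.

\subsection{Groups with a Frobenius}

An \emph{$F$-group} is an abelian group $\Gamma$ with an automorphism $F$ such that all orbits are finite and all the groups $\Gamma_d=\Gamma^{F^d}$ are finite. For $d\mid m$ there is a trace map
$$\Tr_{m/d}=1+F^d+\cdots+F^{m-d}:\Gamma_m\to\Gamma_d .$$
Let $\cP_n(\Gamma)$ be the finite set of $F$-invariant maps $f:\Gamma\to\cP$ with $\sum_\gamma|f(\gamma)|=n$. Put $f^*(\gamma)=f(-\gamma)$. We call $f$ \emph{split} if it is supported on $\Gamma_1$. A partition of $n$ is identified with a map supported at $0$, and $\one=(n)$.

Take an alphabet $\x_\theta$ of degree $|\theta|$ for each orbit $\theta$, and let $\Lambda_\Gamma$ be the tensor product of their rings of symmetric functions over $\C$. Put
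$$s_f=\prod_\theta s_{f(\theta)}(\x_\theta),\qquad p_{d,\gamma}=p_{d/|\theta|}(\x_\theta)\quad(\gamma\in\theta\subseteq\Gamma_d).$$
The $s_f$ form an orthonormal basis. The $p_{d,\gamma}$, with $\gamma\in\Gamma_d/F$, are free generators, and the monomials in them are pairwise orthogonal.

Let $u,t$ be integers with $ut>0$ and $|t|\ge2$. We say that $\Gamma$ has \emph{order $(u,t)$} if all trace maps are onto and
$$|\Gamma_d|=u^d(t^d-1)\qquad\text{for all }d\ge1 .$$
Such groups exist. Let $\epsilon$ be the sign of $t$, and let $\Gamma(t)$ be the group of elements of $\Q/\Z$ of order prime to $t$, with $F$ acting as $t$. Then $\Gamma(t)_d=(t^d-1)^{-1}\Z/\Z$, and $\Tr_{m/d}$ is multiplication by $(t^m-1)/(t^d-1)$. So $\Gamma(t)$ has order $(\epsilon,t)$. For a finite abelian group $C$, let $B_C$ be the group of periodic sequences $\Z\to C$, with $F$ the shift. Its traces are onto and $|(B_C)_d|=|C|^d$. Hence
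\begin{equation}\label{exists}
\Gamma(t)\times B_C\quad\text{has order}\quad(\epsilon|C|,t).
\end{equation}

\subsection{Character tables}\label{tables}

Let $\Gamma$ have order $(u,t)$ and put $A_d=\Hom(\Gamma_d,\C^*)$. For $d\mid m$, embed $A_d$ in $A_m$ by $a\mapsto a\circ\Tr_{m/d}$. The image is fixed by $F^d$. It is the whole fixed group, since the kernel and cokernel of $F^d-1$ on $\Gamma_m$ have the same order. So $A=\varinjlim A_d$ is an $F$-group with fixed groups $A_d$. It has as many orbits of each size as $\Gamma$, whence $|\cP_n(A)|=|\cP_n(\Gamma)|$.

For $c\in\cP_n(A)$ put
$$\tilde H_c=\prod_{\xi\in A/F}\tilde H_{c(\xi)}(\x_\xi;t^{|\xi|}),\qquad a_c=\prod_{\xi\in A/F}a_{c(\xi)}(t^{|\xi|})\ne0 .$$
Define an algebra homomorphism $\cF:\Lambda_A\to\Lambda_\Gamma$ and functions $\chi_f$ on $\cP_n(A)$ by
\begin{equation}\label{table}
\cF(p_{d,a})=\sum_{\gamma\in\Gamma_d}a(\gamma)\,p_{d,\gamma},\qquad \cF(\tilde H_c)=\sum_{f\in\cP_n(\Gamma)}\chi_f(c)\,s_f .
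\end{equation}
We have $\chi_\one=1$. Indeed, putting $\x_0=(1,0,\dots)$ and all other variables equal to zero sends every $\cF(p_{d,a})$ to $1$, and $\tilde H_\lambda(1,0,\dots;t)=1$.

For $t=\epsilon q$ and $\Gamma=\Gamma(t)$, this is the classical description of the characters of $G_n(t)$; see \cite[Ch.~IV]{Ma}, \cite{LS,Ka,TV} and \cite[\S\S2.2, 2.3]{LRV}. We fix an identification of $A$ with $\overline\F_q^{\,*}$, and use the description in the following form.

\begin{itemize}
\item[(F4)] The conjugacy classes of $G_n(t)$ are labelled by $c\in\cP_n(A)$, with centralizer orders $\epsilon^na_c$. The linear map $s_f\mapsto\chi_f$ sends $p_{d_1,\gamma_1}\cdots p_{d_r,\gamma_r}$ to the Deligne--Lusztig character induced from the character $(\gamma_1,\dots,\gamma_r)$ of the torus $A_{d_1}\times\cdots\times A_{d_r}$. The irreducible characters are $\cX_f=\eta_f\chi_f$, where
$$\eta_f=(-1)^{n+\sum_\theta|f(\theta)|}\;\epsilon^{\binom n2-\sum_\gamma n(f(\gamma)')}.$$
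\end{itemize}

Here $\lambda'$ is the transposed partition and $n(\lambda)=\sum(i-1)\lambda_i$. The assertion about power sums is the Deligne--Lusztig character formula, because the transpose of $\cF$ is the algebra map $p_{d,\gamma}\mapsto\sum_a a(\gamma)p_{d,a}$ and $\langle\tilde H_\lambda,p_\rho\rangle$ is a Green polynomial.

\section{Ennola duality for tensor products of arbitrary characters}

\subsection{The polynomials}

Let $\Gamma$ be any $F$-group and let $u,t$ be indeterminates. Write
$$\Psi=\sum_\rho c_\rho(t)\,p_{\rho^1}\otimes\cdots\otimes p_{\rho^k}.$$
By (F1), $c_\rho\in\Q[t]$. For $d\ge1$ put
$$\Psi^{[d]}=\sum_\rho c_\rho(t^d)\sum_{(\gamma_{ij})}\ \bigotimes_{i=1}^k\prod_j p_{d\rho^i_j,\gamma_{ij}},$$
where the inner sum runs over the families satisfying
\begin{equation}\label{zero}
\gamma_{ij}\in\Gamma_{d\rho^i_j},\qquad\sum_{i,j}\Tr_{d\rho^i_j/d}(\gamma_{ij})=0 .
\end{equation}
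For $\f\in\cP_n(\Gamma)^k$ write $s_\f=s_{f_1}\otimes\cdots\otimes s_{f_k}$, and define $\T_\f\in\Q[u,t]$ by
\begin{equation}\label{def}
\exp\sum_{d\ge1}\frac{u^d}{d}\Psi^{[d]}=1+u\sum_{n\ge1}\ \sum_{\f\in\cP_n(\Gamma)^k}\T_\f(u,t)\,s_\f .
\end{equation}

The polynomial $\T_\f$ is symmetric in the $f_i$ and is invariant under automorphisms of $(\Gamma,F)$. It does not change if $\Gamma$ is replaced by an $F$-stable subgroup containing the supports, as one sees by setting the other variables to zero. For $\Gamma=0$ the left side of \eqref{def} is the plethystic exponential $\mathrm{Exp}(u\Psi)$. So for tuples of partitions we recover the polynomials of \cite{LRV}.

For $k=2$, (F2) shows that the exponent in \eqref{def} is
$$\sum_\theta\sum_{m\ge1}\frac{u^{m|\theta|}}m\,p_m(\x_\theta)\otimes p_m(\x_{-\theta}).$$
The Cauchy identity for Schur functions then gives
\begin{equation}\label{two}
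\T_{f,g}=u^{n-1}\delta_{g,f^*}.
\end{equation}

\subsection{Multiplicities}

\begin{theorem}\label{sum}
If $\Gamma$ has order $(u,t)$, then for every $\f\in\cP_n(\Gamma)^k$,
$$\sum_{c\in\cP_n(A)}\frac{\chi_{f_1}(c)\cdots\chi_{f_k}(c)}{a_c}=u\,\T_\f(u,t).$$
\end{theorem}

\begin{proof}
Summing over all $n$, we have
$$\sum_c a_c^{-1}\tilde H_c^{\otimes k}=\prod_{\xi\in A/F}\Omega(\x_\xi^{(1)},\dots,\x_\xi^{(k)};t^{|\xi|}).$$
Take the logarithm by \eqref{omega} and put $d=m|\xi|$. Since $A_d$ is the union of the orbits whose size divides $d$, we obtain
$$\sum_{d\ge1}\frac1{d(t^d-1)}\sum_{a\in A_d}\sum_\rho c_\rho(t^d)\bigotimes_i\prod_jp_{d\rho^i_j,a}.$$
Apply $\cF^{\otimes k}$. The value of $a\in A_d$ on $\gamma\in\Gamma_{de}$ is $a(\Tr_{de/d}\gamma)$. So the sum over $a$ imposes \eqref{zero} and contributes a factor $|A_d|=u^d(t^d-1)$. The result is $\sum_d u^d\Psi^{[d]}/d$. Now exponentiate and compare the coefficients of $s_\f$.
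\end{proof}

\begin{corollary}[Ennola duality]\label{ennola}
Let $\Gamma=\frac1N\Z/\Z$, with $F$ acting as a unit $a$ modulo $N$, and let $\f\in\cP_n(\Gamma)^k$. For every prime power $q$ and sign $\epsilon$ with $\epsilon q\equiv a\bmod N$,
$$\langle\cX_{f_1}\otimes\cdots\otimes\cX_{f_k},1\rangle_{G_n(\epsilon q)}=\epsilon^{n-1}\eta_{f_1}\cdots\eta_{f_k}\,\T_\f(\epsilon,\epsilon q).$$
Every tuple of irreducible characters of $\GL_n(\F_q)$ or $\GU_n(\F_q)$ arises in this way.
\end{corollary}

\begin{proof}
The congruence makes $\Gamma$ an $F$-stable subgroup of $\Gamma(\epsilon q)$, and every finite subset of $\Gamma(\epsilon q)$ lies in such a subgroup. Apply Theorem \ref{sum} and (F4).
\end{proof}

For a tuple $\mu$ of partitions and $\epsilon=-1$, the sign is $(-1)^{d_\mu/2}$ with $d_\mu=n^2(k-2)-\sum_{i,j}(\mu^i_j)^2+2$. The arXiv version of \cite{LRV} has an additional factor $(-1)^n$, which the case $n=1$ rules out.

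\section{Module theoretic interpretation of the polynomials $\T_\f$}

The following construction is a coloured version of the one in \cite[\S6]{LRV}. Let $\g$ be a $k$-tuple of maps $g_i:\Gamma\to\cP$ of size $n$, not necessarily $F$-invariant. Put
$$I_i=\{(i,\gamma,l):\gamma\in\Gamma,\ 1\le l\le|g_i(\gamma)|\},\qquad I=I_1\sqcup\cdots\sqcup I_k,$$
and call $\gamma$ the \emph{colour} of $(i,\gamma,l)$. The group $S_\g=\prod_{i,\gamma}S_{|g_i(\gamma)|}$ acts on $I$. It has the irreducible module $M_\g=\bigotimes_{i,\gamma}M_{g_i(\gamma)}$, where $M_\lambda$ is the Specht module.

A non-empty subset $J\subseteq I$ is \emph{balanced} if its colours add up to zero and it meets every $I_i$ in the same number $m$ of elements. For such a subset put
$$\M[J]=\C\Big[\prod_i\mathrm{Bij}(\{1,\dots,m\},J\cap I_i)\Big]\otimes_{\bS_m}\M_m .$$
Let $\mathbb E^r_\g$ be the direct sum of the graded spaces $\M[J_1]\otimes\cdots\otimes\M[J_r]$ over all unordered partitions of $I$ into $r$ balanced subsets. Let $N_\g^{r,j}$ be the part of degree $j$ of $\Hom_{S_\g}(M_\g,\mathbb E_\g^r)$.

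If $\g=\f$ is $F$-invariant, then $F$ permutes $I$ by $(i,\gamma,l)\mapsto(i,F\gamma,l)$, and it permutes the factors of $M_\f$. So it acts on $N_\f^{r,j}$ by an operator of finite order.

\begin{theorem}\label{module}
For every $\f\in\cP_n(\Gamma)^k$ we have
$$\T_\f(u,t)=\sum_{r=1}^n\sum_j\Tr(F\mid N_\f^{r,j})\,u^{r-1}t^j .$$
Moreover:
\begin{enumerate}
\item $\T_\f\in\Z[u,t]$, and its coefficients are non-negative if all the $f_i$ are split.
\item If $\sum_{i,\gamma}|f_i(\gamma)|\gamma\ne0$, then $\T_\f=0$. Otherwise
$$\T_\f(0,t)=\langle\Psi_n,\bar s_{f_1}\otimes\cdots\otimes\bar s_{f_k}\rangle,\qquad \bar s_f=\prod_\theta s_{f(\theta)}(\x^{|\theta|}).$$
\item If all the $f_i$ are split, the coefficient of $u^{n-1}$ is $\dim(V_{f_1}\otimes\cdots\otimes V_{f_k})^{H}$. Here $H=\Hom(\Gamma_1,\C^*)\wr S_n$, and $V_f$ is its irreducible module labelled by $f$.
\end{enumerate}
\end{theorem}

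Up to sign, the pairing in (2) is the multiplicity for generic characters of the same types \cite[\S2.4]{LRV}.

\begin{proof}
We may assume that $\Gamma$ is finite. For each $i$ take a space $E^i=\bigoplus_\gamma E^i_\gamma$ whose summands have a common dimension at least $n$. Choose an automorphism $\sigma$ with $\sigma E^i_\gamma=E^i_{F\gamma}$. Specialize $\x_\theta^{(i)}$ to the eigenvalues of $\sigma^{|\theta|}$ on $E^i_\gamma$, for $\gamma\in\theta$. These can be arbitrary non-zero numbers. Let $\mathbb V$ be the part of total colour zero of
$$\bigoplus_{m\ge1}\big(\M_m\otimes(E^1)^{\otimes m}\otimes\cdots\otimes(E^k)^{\otimes m}\big)_{\bS_m}.$$
All traces below are taken degree by degree.

Consider $\sigma^d$ composed with an $e$-cycle, acting on $(E^i)^{\otimes e}$. The only summands it preserves are those whose colours along the cycle are $\gamma,F^d\gamma,\dots,F^{(e-1)d}\gamma$, with $\gamma\in\Gamma_{de}$. Such a summand has total colour $\Tr_{de/d}\gamma$ and contributes $p_{de,\gamma}$ to the trace. Averaging over $\bS_m$ and using (F1), we find that the trace of $\sigma^d$ on $\mathbb V$, with degree $j$ weighted by $t^{dj}$, is $\Psi^{[d]}$. Hence the left side of \eqref{def} is the graded trace of $\sigma$ on $\bigoplus_ru^r\,\mathrm{Sym}^r\mathbb V$.

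On the other hand, decomposing $\mathrm{Sym}^r\mathbb V$ into Schur functors $\mathbb S_\lambda$ gives
$$\mathrm{Sym}^r\mathbb V=\bigoplus_{\g,j}N_\g^{r,j}\otimes\bigotimes_{i,\gamma}\mathbb S_{g_i(\gamma)}(E^i_\gamma).$$
The operator $\sigma$ permutes the summands through the action of $F$ on the tuples $\g$. On the summand of an invariant tuple $\f$ it acts as $F\otimes\sigma$, with trace $\Tr(F\mid N_\f^{r,j})\,s_\f$. This proves the formula.

The traces are algebraic integers, and they are rational by \eqref{def}. In the split case $F$ acts trivially. This gives (1).

The first claim of (2) holds because $I$ then has no partition into balanced subsets. For the second, $\T_\f(0,t)=\langle\Psi^{[1]},s_\f\rangle$, and every monomial in power sums occurring in $s_\f$ satisfies \eqref{zero} with $d=1$. We may therefore drop that condition. It remains to note that the algebra map $p_e\mapsto\sum_{\gamma\in\Gamma_e}p_{e,\gamma}$ is the transpose of the algebra map $p_{e,\gamma}\mapsto p_e$, which sends $s_f$ to $\bar s_f$.

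For (3), write $V_{f_i}=\C[\mathrm{Bij}(\{1,\dots,n\},I_i)]\otimes_{S_{f_i}}M_{f_i}$, where the base group of $H$ acts through the colours. Taking invariants under the base group selects the tuples of bijections whose colours add up to zero at every position. Their $S_n$-orbits are the partitions of $I$ into $n$ balanced subsets. Since $\M_1=\C$ in degree $0$, these partitions form a basis of $\mathbb E^n_\f$.
\end{proof}

\section{The deformed character ring}

\subsection{Existence}

\begin{theorem}\label{ring}
Let $\Gamma$ have order $(u,t)$. The free $\Z$-module on symbols $b_f$, $f\in\cP_n(\Gamma)$, with the product
$$b_fb_g=\sum_{h\in\cP_n(\Gamma)}\T_{f,g,h^*}(u,t)\,b_h$$
is a based ring with $\kappa=u^{n-1}$. For all $k\ge2$,
\begin{equation}\label{higher}
b_{f_1}\cdots b_{f_k}=u^{(k-2)(n-1)}\sum_h\T_{f_1,\dots,f_k,h^*}(u,t)\,b_h .
\end{equation}
For $\Gamma=\Gamma(\epsilon q)$, the map $b_f\mapsto\epsilon^{n-1}\eta_f\cX_f$ is an isomorphism onto the character ring of $G_n(\epsilon q)$.
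\end{theorem}

We write $\cR_n(u,t)$ for the ring attached to $\Gamma(t)\times B_{\Z/|u|}$; see \eqref{exists}.

\begin{proof}
On the algebra of complex functions on $\cP_n(A)$ consider the linear form
$$\tau(\phi)=u^{-n}\sum_c\phi(c)/a_c .$$
By Theorem \ref{sum} and \eqref{two}, $\tau(\chi_f\chi_g)=\delta_{g,f^*}$. Since $|\cP_n(A)|=|\cP_n(\Gamma)|$, the $\chi_f$ form a basis, with dual basis $\chi_{f^*}$. Applying Theorem \ref{sum} again gives
$$\chi_{f_1}\cdots\chi_{f_k}=u^{1-n}\sum_h\T_{f_1,\dots,f_k,h^*}(u,t)\,\chi_h .$$
Thus the functions $b_f=u^{n-1}\chi_f$ satisfy \eqref{higher}. In particular the product is associative and commutative.

The constants are integers by Theorem \ref{module}. They are symmetric, and they are invariant under the automorphism $-1$ of $\Gamma$. Finally $b_\one=u^{n-1}$ because $\chi_\one=1$. The last assertion follows from (F4).
\end{proof}

To make $u$ an indeterminate we use the interpolation method of Deligne and Knop \cite{De,Kn}.

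\begin{theorem}\label{flat}
Fix $t=\epsilon q$. There is a commutative associative $\Q[u]$-algebra, free on a finite basis containing elements $b_f$ for $f\in\cP_n(\Gamma(t))$, in which the coefficient of $b_h$ in $b_fb_g$ is $\T_{f,g,h^*}(u,t)$. At $u=\epsilon$ the other basis elements span an ideal, and the quotient is the character ring of $G_n(t)$ tensored with $\Q$.
\end{theorem}

\begin{proof}
Let $V=\F_2^m$ with $m\ge3n$. The group $\Gamma=\Gamma(t)\times B_V$ has order $(\epsilon2^m,t)$. The group $\GL(V)$ acts on the ring of Theorem \ref{ring} by automorphisms permuting the basis. So the orbit sums $b_O$ form a basis of a subring.

For a tuple of labels, let $e$ be the dimension of the smallest subspace $V'$ such that the labels are supported on $\Gamma(t)\times B_{V'}$. The supports are $F$-stable, so $V'$ is spanned by the zeroth terms of the sequences that occur. Hence $e\le n$ for one label and $e\le3n$ for three. It follows that the sets of orbits on labels and on triples do not depend on $m$. An orbit $O$ has
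$$\alpha_O\prod_{0\le i<e(O)}(2^m-2^i)$$
elements, where $\alpha_O^{-1}$ is the order of the stabilizer in $\GL(V')$ and does not depend on $m$.

The coefficient of $b_{O_3}$ in $b_{O_1}b_{O_2}$ is
$$\sum_O\frac{|O|}{|O_3|}\,\T_{f,g,h^*}(u,t),$$
summed over the orbits $O\subseteq O_1\times O_2\times O_3$, with $(f,g,h)\in O$. As $e(O)\ge e(O_3)$, this is a polynomial in $u=\epsilon2^m$. We take these polynomials as structure constants. Commutativity and associativity hold for infinitely many $u$, hence identically.

The orbits with $e=0$ are the single labels in $\cP_n(\Gamma(t))$, and their constants are as stated. If $e(O_3)=0<e(O_1)$, every term of the sum is divisible by $\epsilon u-1$. This proves the last assertion.
\end{proof}

\subsection{Two obstructions}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $t=\pm q$ and $n\ge3$. On the free $\Z[u]$-module with basis indexed by $\cP_n(\Gamma(t))$, the product $b_f*b_g=\sum_h\T_{f,g,h^*}(u,t)\,b_h$ is not associative.
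\item Let $n\ge2$ and $|u|\ge2$. No rescaling of the basis elements of $\cR_n(u,t)$ makes all the structure constants non-negative.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $b_f$ with $s_f$ and extend $\T$ trilinearly. Put
$$X=p_1(\x_0)h_{n-1}(\x_0)=b_\one+b_{(n-1,1)} .$$
We first observe that, for $\gamma\in\Gamma_n$ and any $Z$,
\begin{equation}\label{indep}
\T(X,p_{n,\gamma},Z)\quad\text{does not depend on }u .
\end{equation}
Indeed, a product of two or more series $\Psi^{[d]}$ has at least two power sums in the second factor, so it is orthogonal to $p_{n,\gamma}$. A single $\Psi^{[d]}$ with $d\ge2$ does not involve $p_{1,0}$, so it is orthogonal to $X$. Only the term $u\Psi^{[1]}$ of \eqref{def} remains.

(1) Put $Y=p_{n,0}$ and $[b_f,b_g]=\delta_{g,f^*}$. Then $[Z_1*Z_2,Z_3]=\T(Z_1,Z_2,Z_3)$ is symmetric. By Theorem \ref{module}(2) and the consequence of (F3) noted above, $X*X\equiv0\bmod u$.

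By \eqref{indep}, $X*Y=\sum_hc_hb_h$ with integers $c_h$, and $c_h=c_{h^*}$ because $X$ and $Y$ are self-dual. At $u=\epsilon$ this element is, up to sign, the product of the class functions attached to $X$ and $Y$. The first takes the value $1+t+\cdots+t^{n-1}$ at the identity, and the second is a Deligne--Lusztig character. Both are non-zero there, so some $c_h$ is non-zero. Therefore
$$[X*(X*Y),Y]=\sum_hc_h^2>0,\qquad[(X*X)*Y,Y]\equiv0\bmod u .$$

(2) Let $f$ take the value $(1)$ on one orbit of size $n$. Let $g$ take the value $(n-1)$ at $0$ and the value $(1)$ at a non-zero $\gamma\in\Gamma_1$. The factor $B_{\Z/|u|}$ provides such orbits. We claim that
\begin{equation}\label{signs}
\T_{(n-1,1),f,f^*}=1-u^{n-1},\qquad\T_{(n-1,1),g,g^*}=u^{n-2}(1+u).
\end{equation}
Since $b_\one$ acts as $u^{n-1}$, it suffices to compute with $X$ in place of $b_{(n-1,1)}$ and subtract $u^{n-1}$.

By \eqref{indep} and Theorem \ref{module}(2),
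$$\T(X,s_f,s_{f^*})=\langle\Psi_n,p_1h_{n-1}\otimes p_n\otimes p_n\rangle .$$
By Corollary \ref{ennola}, the value of this polynomial at a prime power $t=q$ is the squared norm of the restriction of a cuspidal character of $\GL_n(\F_q)$ to the stabilizer of a line. This restriction is irreducible \cite{Ge}. So the polynomial is $1$.

Next, $u\T(X,s_g,s_{g^*})$ is the coefficient in \eqref{def} of $\prod_{i=1}^3x_i^{n-1}y_i$. Here $x_i,y_i$ are variables of the $i$-th factor, $y_2$ has colour $\gamma$, $y_3$ has colour $-\gamma$, and the others have colour $0$. All these colours are fixed by $F$, so we may replace \eqref{def} by $\mathrm{Exp}(u\Psi^{[1]})$. Put $z=x_1x_2x_3$. By (F3), the monomials of $\Psi^{[1]}$ in these variables which have degree at most one in each $y_i$ are
$$z,\qquad y_1x_2x_3,\qquad x_1y_2y_3,\qquad y_1y_2y_3,\qquad z\,y_1y_2y_3,$$
each with coefficient $1$. The required coefficient is therefore $2u^n+u^{n-1}$. This proves \eqref{signs}.

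For $|u|\ge2$ the two numbers in \eqref{signs} are non-zero and have opposite signs. They are the coefficient of $b_f$ in $b_{(n-1,1)}b_f$ and that of $b_g$ in $b_{(n-1,1)}b_g$. A rescaling of the basis multiplies both by the same factor.
\end{proof}

If $t=\pm q$ with $q\ge3$, the labels $f$ and $g$ can be taken in $\cP_n(\Gamma(t))$. The second obstruction then applies to any ring having the deformed multiplicities of $G_n(t)$ among its structure constants, whatever its other basis elements are.

\section{Other reductive groups}

Let $G$ be a connected reductive group over $\overline\F_q$, of rank $r$, with Weyl group $W$ and with the Frobenius map $F$ of an $\F_q$-structure. Assume that $q>2$ or that $G$ has no component of type $E$. A \emph{Levi subgroup} will mean an $F$-stable Levi complement of a parabolic subgroup, where the parabolic subgroup need not be $F$-stable. Put $z(L)=\dim Z(L)$, and let $\cC(L)$ be the space of class functions on $L^F$.

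By Bonnaf\'e and Michel \cite{BM}, the Mackey formula holds for Levi subgroups $K,N\subseteq L$:
$$\sR_K^LR_N^L\phi=\sum_gR^K_{K\cap{}^gN}\,\sR^{{}^gN}_{K\cap{}^gN}\,{}^g\phi .$$
The sum runs over the double cosets $g\in K^F\backslash L^F/N^F$ such that $K\cap{}^gN$ contains a maximal torus. Consequently Lusztig induction $R$ and restriction $\sR$ do not depend on the parabolic subgroups. They are adjoint and transitive, they preserve virtual characters, and they commute with complex conjugation. The trivial character is uniform, and $\sR^G_L1=1$. See \cite{DM} for these facts.

\subsection{Cuspidal components and regular pairs}

Let $\cC^0(K)\subseteq\cC(K)$ be the space of functions killed by Lusztig restriction to every proper Levi subgroup. For $K\subseteq L$ and $\phi\in\cC(L)$, let $\phi_K$ be the orthogonal projection of $\sR_K^L\phi$ on $\cC^0(K)$. The following lemma is the standard decomposition into absolutely cuspidal functions (cf.\ \cite{Bo}).

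\begin{lemma}\label{cusp}
The map $\phi\mapsto(\phi_K)_{K\subseteq L}$ identifies $\cC(L)$ with the space of $L^F$-equivariant families of elements of the $\cC^0(K)$. We have
\begin{align}
(R_N^L\psi)_K&=\sum_{g\in L^F/N^F,\ K\subseteq{}^gN}({}^g\psi)_K,\label{comp}\\
\langle\phi,\phi'\rangle_{L^F}&=\sum_{K\subseteq L}\frac{|K^F|}{|L^F|}\langle\phi_K,\phi'_K\rangle_{K^F}.\label{norm}
\end{align}
\end{lemma}

\begin{proof}
In the Mackey formula, the terms with $K\cap{}^gN\ne K$ are orthogonal to $\cC^0(K)$. The other double cosets are single cosets. This gives \eqref{comp}.

By adjunction and induction on the dimension, $\cC(L)$ is spanned by the $R_N^L\psi$ with $\psi\in\cC^0(N)$. By \eqref{comp}, the family attached to such a function is $K\mapsto\sum_{{}^gN=K}{}^g\psi$. These families span all equivariant families. For $\phi=R_N^L\psi$, both sides of \eqref{norm} equal $\langle\psi,\phi'_N\rangle$. This proves \eqref{norm}, and hence injectivity.
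\end{proof}

Let $m\ge1$ be prime to $|W|$ and put
$$Y_L=\Hom(\mathbb G_m,Z(L))\otimes\Z/m,\qquad X_L=\Hom(L,\mathbb G_m)\otimes\Z/m .$$

\begin{lemma}\label{lattice}
\begin{enumerate}
\item For $K\subseteq L$ we have $Y_L\subseteq Y_K$ and $X_L\subseteq X_K$. The pairing $X_K\times Y_K\to\Z/m$ is perfect.
\item For $y\in Y_K$ there is a largest Levi subgroup $L\supseteq K$ with $y\in Y_L$. Call $(K,y)$ \emph{regular} if $L=K$. The stabilizer in $G^F$ of a regular pair $(L,y)$ is $L^F$. The same statements hold for $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $F$-stable maximal torus $T\subseteq K$, with cocharacter lattice $Y$ and character lattice $X$. The two lattices attached to $L$ are $Y^{W_L}$ and $X^{W_L}$. For any subgroup $H\subseteq W$, averaging over $H$ shows that $Y^H/m=(Y/m)^H$ and $X^H/m=(X/m)^H$, and that these two groups are in perfect duality. This proves (1).

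Let $H$ be the stabilizer of $y$ in $W$. Then $y\in Y^H/m$, so $H$ is the pointwise stabilizer of $Y^H$. It is therefore a parabolic subgroup. The map $F$ acts on $Y$ as $q\sigma$, with $\sigma$ of finite order. The Levi subgroups containing $T$ correspond to the parabolic subgroups of $W$ normalized by $\sigma$. The largest of these which fixes $y$ is the common stabilizer of the $\sigma^iy$, and it defines $L$.

Suppose that $g\in G^F$ fixes a regular pair $(L,y)$. The coset $gL$ contains a representative of some $w\in W$, and $g$ acts on $Y^{W_L}$ as $w$. This action commutes with $\sigma$. So $w$ fixes all the $\sigma^iy$, whence $w\in W_L$ and $g\in L$. The argument for $X$ is the same.
\end{proof}

By M\"obius inversion in the poset of Levi subgroups, the number of regular $y\in Y_L$ is
$$P_L(m)=\sum_{L'\supseteq L}\mu(L,L')\,m^{z(L')} .$$
The polynomial $P_L$ has integer coefficients and is divisible by $m^{z(G)}$, and $P_L(1)=\delta_{L,G}$. Put $w_L=|N_G(L)^F/L^F|$, which divides $|W|$. Related weights on semisimple orbits of Lie algebras appear in \cite{Fu}.

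Let $\pi_j$ be the projector of $\cC(L)$ which keeps the components $\phi_K$ with $z(K)=j$ and kills the others. For a parameter $v$ put
$$\phi^\natural=\sum_jv^{r-j}\pi_j\phi .$$
By \eqref{comp}, $\phi^\natural=\phi$ if $\phi$ is uniform.

\begin{lemma}\label{natural}
The $\pi_j$ commute with complex conjugation, and $|W|\pi_j$ preserves virtual characters. If $v$ is a positive integer prime to $|W|$, then $\phi\mapsto\phi^\natural$ preserves virtual characters.
\end{lemma}

\begin{proof}
It suffices to treat $L=G$. For $m$ prime to $|W|$ we claim that
\begin{equation}\label{adams}
\sum_jm^j\pi_j=\sum_{(L,y)/G^F}R_L^G\,\sR_L^G=\sum_{L/G^F}\frac{P_L(m)}{w_L}R_L^G\,\sR_L^G,
\end{equation}
where the pairs are regular. By \eqref{comp} and Lemma \ref{lattice}, the middle operator multiplies $\phi_K$ by the number of regular pairs $(L,y)$ with $L\supseteq K$. That number is $|Y_K|=m^{z(K)}$. The second equality holds because $N_G(L)^F/L^F$ acts freely on the regular elements of $Y_L$.

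Since \eqref{adams} holds for infinitely many $m$, we may compare coefficients. This gives the first two assertions. Now choose $m$ with $mv\equiv1\bmod|W|$. Then
$$\sum_jv^{r-j}\pi_j=v^r\sum_jm^j\pi_j-\sum_jv^{r-j}\big((mv)^j-1\big)\pi_j .$$
The first term preserves virtual characters by the middle expression in \eqref{adams}. The second does so because $|W|$ divides $(mv)^j-1$.
\end{proof}

\subsection{Main result}

For class functions $\rho_1,\dots,\rho_k$ on $G^F$ and $u=v^2$, define
\begin{equation}\label{TG}
\T^G_{\rho_1,\dots,\rho_k}=u^{-z(G)}\sum_{L/G^F}\frac{P_L(u)}{w_L}\Big\langle\prod_{i=1}^k\sR_L^G(\rho_i^\natural),1\Big\rangle_{L^F}.
\end{equation}
For irreducible characters this lies in $\Q[v]$, and its value at $v=1$ is $\langle\rho_1\otimes\cdots\otimes\rho_k,1\rangle$.

For uniform functions it is a polynomial in $u$ of degree at most $r-z(G)$, and only maximal tori contribute in that degree. Suppose that $G$ is split and that $\rho_i=|W|^{-1}\sum_w\psi_i(w)R^G_{T_w}(1)$ with $\psi_i\in\Irr W$. Then $\sR^G_{T_w}\rho_i=\psi_i(w)\cdot1$. So the coefficient in that degree is the Kronecker coefficient $\langle\psi_1\cdots\psi_k,1\rangle_W$.

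\begin{theorem}\label{general}
Let $v\ge1$ be prime to $|W|$, put $u=v^2$, and form $X_L$ and $Y_L$ with $m=u$. Let $\mathcal B$ be the set of $G^F$-orbits of triples $(M,x,\rho)$, where $x\in X_M$ is regular and $\rho\in\Irr M^F$. There is a based ring with basis indexed by $\mathcal B$, with
$$(M,x,\rho)^*=(M,-x,\bar\rho),\qquad\one=(G,0,1),\qquad\kappa=u^{r-z(G)},$$
in which the coefficient of $b_{(G,0,\rho_3)}$ in $b_{(G,0,\rho_1)}b_{(G,0,\rho_2)}$ is $\T^G_{\rho_1,\rho_2,\bar\rho_3}$. For $u=1$ it is the character ring of $G^F$.
\end{theorem}

\begin{proof}
\emph{An orthogonal basis.} Let $\mathcal A$ be the algebra of $G^F$-equivariant families $\Phi_{L,y}\in\cC(L)$, indexed by the regular pairs with $y\in Y_L$. The product is pointwise, and the Hermitian form is
$$(\Phi,\Phi')=\sum_{(L,y)/G^F}\langle\Phi_{L,y},\Phi'_{L,y}\rangle_{L^F}.$$
For an arbitrary $y\in Y_K$ put $\Phi_K(y)=(\Phi_{L,y})_K$, where $L$ is given by Lemma \ref{lattice}(2). By Lemmas \ref{cusp} and \ref{lattice}, this identifies $\mathcal A$ with the space of equivariant families of maps $\Phi_K:Y_K\to\cC^0(K)$. In these terms,
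$$(\Phi,\Phi')=\sum_K\frac{|K^F|}{|G^F|}\sum_{y\in Y_K}\langle\Phi_K(y),\Phi'_K(y)\rangle_{K^F}.$$

Define $\hat{\mathcal A}$ in the same way with $X$ in place of $Y$. It has an orthonormal basis $(e_\alpha)_{\alpha\in\mathcal B}$, where $e_{(M,x,\rho)}$ is supported on the orbit of $(M,x)$ and takes the value $\rho$ at $(M,x)$. With $\zeta=e^{2\pi i/u}$, define $\hat{\mathcal A}\to\mathcal A$, $\hat\Phi\mapsto\Phi$, by
$$\Phi_K(y)=v^{r-z(K)}\sum_{x\in X_K}\zeta^{\langle x,y\rangle}\hat\Phi_K(x).$$
This is a Fourier transform on groups of order $u^{z(K)}$. It is bijective and multiplies the Hermitian form by $u^r$. So the images $\chi_\alpha$ of the $e_\alpha$ form a basis of $\mathcal A$, with $(\chi_\alpha,\chi_\beta)=u^r\delta_{\alpha\beta}$.

\emph{A character formula.} For $\alpha=(M,x,\rho)$ we claim that
\begin{equation}\label{char}
(\chi_\alpha)_{L,y}=\sum_g\zeta^{\langle{}^gx,y\rangle}\,R^L_{L\cap{}^gM}\,\sR^{{}^gM}_{L\cap{}^gM}({}^g\rho^\natural).
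\end{equation}
The sum runs over the $g\in L^F\backslash G^F/M^F$ such that $L\cap{}^gM$ contains a maximal torus, and the pairing is taken in that Levi subgroup. Indeed, for $K\subseteq L$ the $K$-component of either side is
$$\sum_{g\in G^F/M^F,\ K\subseteq{}^gM}\zeta^{\langle{}^gx,y\rangle}({}^g\rho^\natural)_K .$$
For the left side this is the definition. For the right side it follows from \eqref{comp}, since the stabilizer of $gM^F$ in $L^F$ is $(L\cap{}^gM)^F$. In particular
$$\overline{\chi_\alpha}=\chi_{\alpha^*},\qquad(\chi_{(G,0,\rho)})_{L,y}=\sR_L^G\rho^\natural,\qquad\chi_\one=1 .$$

\emph{Integrality.} For $\alpha_i=(M_i,x_i,\rho_i)$ put
$$\Sigma=(\chi_{\alpha_1}\chi_{\alpha_2}\chi_{\alpha_3},1)=\sum_{(L,y)/G^F}\Sigma_{L,y}.$$
By \eqref{char} and Lemma \ref{natural}, $\Sigma_{L,y}$ is a linear combination of the numbers $\zeta^{\sum_i\langle{}^{g_i}x_i,y\rangle}$, with integer coefficients that do not depend on $y$. The Galois automorphism $\zeta\mapsto\zeta^j$ thus sends $\Sigma_{L,y}$ to $\Sigma_{L,jy}$. Hence $\Sigma\in\Z$.

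Next, $Y_G$ acts on the orbits of regular pairs by translating $y$. This action is free, because $G^F$ acts trivially on $X_G$ and $X_G$ pairs perfectly with $Y_G$. Translation by $c\in Y_G$ multiplies $\Sigma_{L,y}$ by $\zeta^{\sum_i\langle x_i,c\rangle}$, which is a character of $Y_G$. So $\Sigma$ is divisible by $|Y_G|=u^{z(G)}$ in $\Z[\zeta]$, and therefore in $\Z$.

Finally put $b_\alpha=u^{r-z(G)}\chi_\alpha$. The coefficient of $b_{\alpha_3^*}$ in $b_{\alpha_1}b_{\alpha_2}$ is the integer $u^{-z(G)}\Sigma$. It is symmetric and invariant under $*$. For triples $(G,0,\rho_i)$ it equals \eqref{TG}. For $u=1$ the only regular pair is $(G,0)$.
\end{proof}

\subsection{Comparison with type $A$}

\begin{proposition}
If $G^F=G_n(t)$ with $t=\epsilon q$, then
$$\T^G_{\chi_{f_1},\dots,\chi_{f_k}}=\epsilon^{n-1}\,\T_\f(\epsilon u,t).$$
\end{proposition}

\begin{proof}
All class functions are uniform, so both sides are polynomials in $u$. We may take $u$ to be a positive integer prime to $n!$.

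A Levi subgroup has $L^F=\prod_jG_{n_j}(t^{e_j})$ and $Y_L=\bigoplus_j(\Z/u)^{e_j}$, and $\epsilon\sigma$ shifts each summand cyclically. So $y\in Y_L$ is a family of $e_j$-periodic sequences. It is regular exactly when these have least periods $e_j$ and lie in distinct shift orbits. The group $N_G(L)^F/L^F$ shifts the sequences and permutes the factors with equal $(n_j,e_j)$. Hence the orbits of regular pairs correspond to the maps $\nu:B_{\Z/u}/F\to\Z_{\ge0}$ with $\sum_\xi|\xi|\nu(\xi)=n$, and then $L^F=\prod_\xi G_{\nu(\xi)}(t^{|\xi|})$.

Let $Z_e$ be the series \eqref{def} for $\Gamma(t^e)=(\Gamma(t),F^e)$, evaluated at $(\epsilon^e,t^e)$. By Theorem \ref{sum}, its coefficients in degree $m$ are $\epsilon^{em}$ times the numbers $\langle\prod_i\chi_{g_i},1\rangle$ for $G_m(t^e)$. Let $R_e:\Lambda_{\Gamma(t^e)}\to\Lambda_{\Gamma(t)}$ be the algebra map $p_{d,\gamma}\mapsto p_{ed,\gamma}$. By (F4) and transitivity, $R_L^G$ is $\bigotimes_j\phi_j\mapsto\prod_jR_{e_j}(\phi_j)$. Also
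$$\log R_e^{\otimes k}(Z_e)=\sum_{d\ge1}\frac{\epsilon^{ed}}d\Psi^{[ed]} .$$
Summing over $\nu$ and using adjunction, we find that $\epsilon^nu\,\T^G_{\chi_{f_1},\dots,\chi_{f_k}}$ is the coefficient of $s_\f$ in
$$\prod_{\xi\in B_{\Z/u}/F}R_{|\xi|}^{\otimes k}(Z_{|\xi|})=\exp\sum_{d\ge1}\frac{(\epsilon u)^d}d\Psi^{[d]} .$$
The equality holds because there are $u^d$ sequences of period dividing $d$. By \eqref{def}, this coefficient is $\epsilon u\,\T_\f(\epsilon u,t)$.
\end{proof}

\section{Examples}

\paragraph{Non-split characters.}
Let $k=3$ and $n\in\{2,3\}$. Let $f_i$ take the value $(1)$ on an orbit $\theta_i$ of size $n$, and assume that the $3n$ elements of these orbits add up to zero. Let $n\nu$ be the number of triples in $\theta_1\times\theta_2\times\theta_3$ with sum zero. The values of $\Psi_2$ and $\Psi_3$ in \cite[\S7]{LRV} give
$$\T_\f=\nu u-1\quad(n=2),\qquad\T_\f=\nu u^2+t-3\quad(n=3).$$
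For instance:
$$
\begin{array}{c|c|c|c|c|c}
N&a&\theta_1,\theta_2,\theta_3&\T_\f&\GL_n(\F_q),\ q\equiv a&\GU_n(\F_q),\ q\equiv-a\\\hline
5&-1&\{1,4\},\{1,4\},\{2,3\}&u-1&0&2\\
7&2&\{1,2,4\}\text{ three times}&2u^2+t-3&q-1&q+1
\end{array}
$$

\paragraph{The square of the Steinberg element.}
In $\cR_2(u,t)$ we have
$$b_{(1^2)}^2=u\,b_\one+\sum_h\pm b_h .$$
Here $h$ runs over the labels whose colours add up to zero and which do not take the value $(2)$. The sign is $+$ exactly when $h$ is split. The sum has $\frac12(|\Gamma_1|+|\Gamma_2|/|\Gamma_1|)=ut$ terms. The identity $u^2+ut=u\,\T_{(1^2),(1^2),(1^2),(1^2)}$ required by \eqref{higher} shows how the enlarged basis enters.

\paragraph{A character which is not uniform.}
Let $G^F=\mathrm{SL}_2(\F_q)$ with $q\equiv1\bmod4$, and let $\rho$ be an irreducible character of degree $(q+1)/2$. Then $\rho=\frac12(R+\psi)$, where $R$ is induced from the quadratic character of the split torus. The function $\psi\in\cC^0(G)$ takes the values $\pm\sqrt q$ on the four non-semisimple classes and vanishes elsewhere. So $\rho^\natural=\frac12(R+v\psi)$.

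We have $\langle R^3,1\rangle=\langle R\psi^2,1\rangle=2$, and the terms of odd degree in $\psi$ vanish. The tori contribute nothing to \eqref{TG}. Hence
$$\T^G_{\rho,\rho,\rho}=\frac{3u+1}4 .$$
This is an integer for odd squares $u$, but not for $u=3$. Some arithmetic condition on $u$, beyond being prime to $|W|$, is therefore needed in Theorem \ref{general}.

\begin{thebibliography}{HLRV2}

\bibitem[Bo]{Bo} C.~Bonnaf\'e, \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe}, Ast\'erisque 306 (2006).

\bibitem[BM]{BM} C.~Bonnaf\'e and J.~Michel, Computational proof of the Mackey formula for $q>2$, J. Algebra 327 (2011); arXiv:1003.4922.

\bibitem[Cu]{Cu} M.~Cuntz, Fusion algebras with negative structure constants, J. Algebra 319 (2008); arXiv:0704.2384.

\bibitem[De]{De} P.~Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in \emph{Algebraic groups and homogeneous spaces}, Tata Inst. Fund. Res., 2007.

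\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, Unipotent representations: changing $q$ to $-q$, I and II, arXiv:2508.13951 and arXiv:2510.06345.

\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.

\bibitem[Fu]{Fu} J.~Fulman, Semisimple orbits of Lie algebras and card-shuffling measures on Coxeter groups, J. Algebra 224 (2000).

\bibitem[Ge]{Ge} S.~I.~Gelfand, Representations of the full linear group over a finite field, Math. USSR Sb. 12 (1970).

\bibitem[HLRV1]{HLRV1} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties II, Adv. Math. 234 (2013).

\bibitem[HLRV2]{HLRV2} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, Positivity for Kac polynomials and DT-invariants of quivers, Ann. of Math. 177 (2013).

\bibitem[Ka]{Ka} N.~Kawanaka, Generalized Gelfand--Graev representations and Ennola duality, Adv. Stud. Pure Math. 6 (1985).

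\bibitem[Kn]{Kn} F.~Knop, Tensor envelopes of regular categories, Adv. Math. 214 (2007).

\bibitem[Le1]{Le1} E.~Letellier, Quiver varieties and the character ring of general linear groups over finite fields, J. Eur. Math. Soc. 15 (2013).

\bibitem[Le2]{Le2} E.~Letellier, Tensor products of unipotent characters of general linear groups over finite fields, Transform. Groups 18 (2013).

\bibitem[LRV]{LRV} E.~Letellier and F.~Rodriguez-Villegas, Ennola duality for decomposition of tensor products, J. \'Ec. polytech. Math. 13 (2026), 73--110; arXiv:2401.09968.

\bibitem[LPR]{LPR} Z.~Liu, S.~Palcoux and Y.~Ren, Interpolated family of non group-like simple integral fusion rings of Lie type, arXiv:2102.01663.

\bibitem[LS]{LS} G.~Lusztig and B.~Srinivasan, The characters of the finite unitary groups, J. Algebra 49 (1977).

\bibitem[Ma]{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

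\bibitem[Na]{Na} G.~Nam, Absolutely indecomposable quasi-parabolic $G$-bundles and the multiplicity of irreducible characters, arXiv:2605.26963.

\bibitem[Sch]{Sch} A.~Schopieray, On modular data of Lie type, arXiv:2612.51131.

\bibitem[Sc]{Sc} T.~Scognamiglio, A generalization of Kac polynomials and tensor product of representations of $\GL_n(\F_q)$, arXiv:2306.08950.

\bibitem[TV]{TV} N.~Thiem and C.~R.~Vinroot, On the characteristic map of finite unitary groups, Adv. Math. 210 (2007).

\end{thebibliography}

\end{document}
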